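\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\okm}{\textsc{Ordered $k$-Median}\xspace}
\newcommand{\kmedian}{\textsc{$k$-Median}\xspace}
\newcommand{\kcenter}{\textsc{$k$-Center}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{Greedy Constant-Factor Approximation for \okm}
\author{Claude}
\date{Autonomous unpublished manuscript}
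\maketitle

\begin{abstract}
  In the \okm problem we open $k$ facilities and pay a weighted sum of
  the connection costs of the clients, where the weight of a cost is
  determined by its rank and larger costs get larger weights. Byrka,
  Sornat, and Spoerhase proved that the problem has a polynomial time
  $(38+\epsilon)$-approximation. Their proof rounds a linear program.
  The later proofs of Chakrabarty and Swamy combine a primal-dual
  algorithm with the rounding of a bi-point solution.

  We give a short, self-contained proof that uses no linear programming
  and no randomness. After a standard guessing step, our algorithm opens
  the facilities one at a time, each at the end of a maximum-weight path
  in a layered graph. The analysis rests on one exchange argument. We
  obtain a deterministic $35$-approximation in fixed polynomial time
  and, by the same proof, a $(14+\epsilon)$-approximation in time
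  $(nm)^{\Oh(1/\epsilon)}$ for $n$ clients and $m$ facilities.
\end{abstract}

\section{Introduction}

A choice of $k$ facilities in a metric space gives each client a
connection cost, namely its distance to the nearest chosen facility.
Clustering problems differ in how they aggregate these costs: \kmedian
takes their sum and \kcenter takes their maximum. The \okm problem
contains both. It multiplies the $\ell$-th largest cost by a given
weight $w_\ell$, where $w_1\geq\dots\geq w_n\geq 0$, and adds up the
products.

What a client pays thus depends on all other clients. Guessing some
information about an optimal solution removes this dependence, but the
resulting per-client costs need not satisfy the triangle inequality,
even approximately. Optimizing such costs with only $k$ facilities is
the step for which earlier proofs use linear programming. In this paper
we carry it out greedily.

\paragraph{Related works for \okm.}
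Logarithmic approximation ratios were obtained by Tamir~\cite{Tamir} for
weights in $\{0,1\}$ and by Aouad and Segev~\cite{AS} for general
weights. The first constant is due to Byrka, Sornat, and
Spoerhase~\cite{BSS}. Their main theorem is a
$(38+\epsilon)$-approximation with running time
$(nm)^{\Oh(1/\epsilon\log(1/\epsilon))}$, and they also give a
$15$-approximation for weights in $\{0,1\}$. They solve an LP with
guessed costs and reanalyze the four-phase dependent rounding of
Charikar and Li~\cite{CL}.

The simplest earlier proofs that we know of are those of Chakrabarty and
Swamy, with ratios $18+\epsilon$~\cite{CS18} and
$5+\epsilon$~\cite{CS19}. They write an LP with guessed costs, adapt the
primal-dual algorithm of Jain and Vazirani~\cite{JV} to it, search for a
Lagrange multiplier, and round the resulting bi-point solution.
Pulyassary and Swamy~\cite{PS} avoid linear programming by adaptive
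sampling, but need $\Oh(k)$ facilities for a constant ratio. To get back
to $k$ facilities they call an LP-based algorithm from~\cite{CS19}.

\paragraph{Greedy algorithms for \kcenter and \kmedian.}
For \kcenter with outliers, Charikar, Khuller, Mount, and
Narasimhan~\cite{CKMN} repeatedly select the ball containing the most
remaining clients and delete the clients in an enlarged ball. Their
analysis charges one optimal ball to each selection. Our algorithm and
analysis extend this scheme from one radius to many. Locating a facility
through a sequence of nearby balls of halving radii is the idea behind
the \kmedian algorithm of Mettu and Plaxton~\cite{MP}, which was recently
simplified by Dupr\'e la Tour and Saulpic~\cite{DS}.

\paragraph{Relation to the work of Bajpai et al.~\cite{BCCN}.}
Our intermediate problem is a weighted form of \textsc{Priority
$k$-Supplier} with outliers, where each client has its own radius.
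Constant factors for problems of this kind follow from the iterative
LP-rounding of Harris et al.~\cite{HLPST} and from the work of Bajpai,
Chakrabarty, Chekuri, and Negahbani~\cite{BCCN}, which is the closest to
ours. They filter each radius class according to an LP solution, arrange
the surviving clients in a layered graph, and pack $k$ paths in it by a
min-cost flow. For radii that are powers of two they lose a factor of
$5$ in the distances, where we lose $7$. They also remark that the
greedy method of~\cite{CKMN} seems difficult to adapt to different
radii. So neither the type of guarantee in Theorem~\ref{thm:greedy} nor
the use of paths is new. What we contribute is a greedy rule, which
needs no LP and no filtering, and its short analysis.

\subsection{Our Results and Techniques}

We prove the main theorem of~\cite{BSS} in a stronger form. We give a
deterministic $35$-approximation whose running time is a fixed
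polynomial, and a deterministic $(14+\epsilon)$-approximation with
running time $(nm)^{\Oh(1/\epsilon)}$ (Theorem~\ref{thm:main}). Our aim
is a simple proof, and we do not improve on the ratio $5+\epsilon$
of~\cite{CS19}. No result from the literature is used in the proofs.
There are two ingredients.

First, we consider doubling radii $r_0,\dots,r_L$ and charge a penalty
$\lambda_s$ for every client that is farther than $r_s$ from the
solution. We show that a greedy algorithm pays no more than the optimum
if it may stretch all radii by a factor of $7$. In each round it selects
a best \emph{chain}, which has one facility for every radius, with
consecutive facilities close to each other. The point of chains is that
they can be spliced. If the selected chain passes near an optimal
facility, then the chain that branches off to this facility was a
candidate too. Comparing the two chains pays for discarding that
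facility from the optimum.

Second, the ordered objective is an integral over $r$ of a concave
function of the number of clients farther than $r$. Replacing the
concave function by a tangent at each radius gives the penalties. The
points of tangency form a short monotone sequence, which we enumerate.
This part is a reformulation of known ideas. The enumeration of monotone
sequences is due to Aouad and Segev~\cite{AS}, and the tangents and the
geometrically spaced ranks correspond to the proxy costs and the
sparsification of~\cite{CS19}.

\section{Definitions}\label{sec:definitions}

\begin{definition}
  An instance of \okm consists of a set $\calF$ of $m$ facilities, a set
  $\calC$ of $n$ clients, a metric $c$ on $\calF\cup\calC$, an integer
  $1\leq k\leq m$, and weights $w_1\geq\dots\geq w_n\geq 0$. For a point
  $p$ and a non-empty $A\subseteq\calF$ let $c(p,A)=\min_{i\in A}c(p,i)$.
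  Let $c^\to_1(A)\geq\dots\geq c^\to_n(A)$ be the values $c(j,A)$,
  $j\in\calC$, in sorted order. We seek a set $A$ of $k$ facilities
  minimizing $\cost(A)=\sum_{\ell=1}^n w_\ell\, c^\to_\ell(A)$.
\end{definition}

Distinct points may be at distance zero. If only the distances between
facilities and clients are given, we extend them by shortest paths. We
assume $n\geq 2$, as the case $n=1$ is trivial. For $r\geq 0$ and
$a\in\{0,\dots,n\}$ we write
\[
  N_A(r)=|\{j\in\calC: c(j,A)>r\}|
  \qquad\text{and}\qquad
  W(a)=w_1+\dots+w_a .
\]
The function $N_A$ is non-increasing and $W$ is non-decreasing, with
$W(0)=0$. Since $c^\to_\ell(A)>r$ holds exactly when $\ell\leq N_A(r)$,
we have the usual layer-cake formula
\begin{equation}\label{eq:layers}
  \cost(A)=\int_0^\infty\sum_{\ell\,:\,c^\to_\ell(A)>r}w_\ell\;dr
  =\int_0^\infty W(N_A(r))\,dr .
\end{equation}

\section{Algorithmic Framework}\label{sec:framework}

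The algorithm has a \emph{guessing} part and a \emph{greedy} part. The
guessing part, described in Section~\ref{sec:general}, supplies an
integer $L\geq 1$, \emph{radii} $r_s=2^s r_0\geq 0$, and \emph{penalties}
$\lambda_s\geq 0$ for $s=0,\dots,L$. In this section and the next these
numbers are arbitrary.

\subsection{Demands and Chains}

A \emph{demand} is a pair $(j,s)\in\calD=\calC\times\{0,\dots,L\}$. It
has \emph{level} $s$ and penalty $\lambda_s$, and we write $\lambda(U)$
for the total penalty of a set $U\subseteq\calD$. A facility $i$
\emph{serves} the demand $(j,s)$ if $c(j,i)\leq r_s$.

\begin{definition}
  A \emph{chain} is a sequence $x=(x_0,\dots,x_L)$ of facilities, not
  necessarily distinct, such that $c(x_{s-1},x_s)\leq 2r_s$ for
  $s=1,\dots,L$. It \emph{collects} a demand $(j,s)$ if $x_s$ serves
  this demand.
\end{definition}

Because the radii double, every chain satisfies
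\begin{equation}\label{eq:drift}
  c(x_0,x_s)\leq 2(r_1+\dots+r_s)\leq 4r_s
  \qquad\text{for } s=0,\dots,L .
\end{equation}

\subsection{Greedy Selection}

Algorithm~\ref{alg:greedy} maintains the set $U$ of remaining demands.

\begin{algorithm}[h]
  \DontPrintSemicolon
  \KwData{radii $r_s=2^sr_0$ and penalties $\lambda_s$ for $s=0,\dots,L$}
  \KwResult{a set $A\subseteq\calF$ with $|A|=k$}
  $A\gets\emptyset$, \ $U\gets\calD$\;
  \For{\textnormal{$k$ rounds}}{
    find a chain $x$ maximizing the total penalty of the demands in $U$
    that it collects\;
    add $x_0$ to $A$\;
    remove from $U$ every demand $(j,s)$ with $c(j,x_0)\leq 7r_s$\;
  }
  \Return $A$, filled up with arbitrary facilities if $|A|<k$\;
  \caption{GreedyChains}\label{alg:greedy}
\end{algorithm}

A best chain is a maximum-weight path through $L+1$ copies of $\calF$.
The routine dynamic program behind the next lemma is given in
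Appendix~\ref{app:framework}.

\begin{lemma}\label{lem:time}
  Algorithm~\ref{alg:greedy} can be implemented in time
  $\Oh(kLm(n+m))$.
\end{lemma}

\section{Linear Penalties}\label{sec:linear}

\begin{theorem}\label{thm:greedy}
  Let $A$ be the output of Algorithm~\ref{alg:greedy}. For every set $O$
  of $k$ facilities,
  \begin{equation}\label{eq:greedy}
    \sum_{s=0}^L\lambda_s N_A(7r_s)\;\leq\;\sum_{s=0}^L\lambda_s N_O(r_s).
  \end{equation}
\end{theorem}

Let $\miss(U,O)$ be the set of demands in $U$ that no facility of $O$
serves. We show that in each round $O$ can give up one facility without
increasing the penalty that it misses.

\begin{lemma}\label{lem:exchange}
  Suppose that a round of Algorithm~\ref{alg:greedy} changes $U$ to
  $U'$. Then every non-empty set $O\subseteq\calF$ contains a facility
  $o$ such that
  $\lambda(\miss(U',O\setminus\{o\}))\leq\lambda(\miss(U,O))$.
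\end{lemma}

\begin{proof}
  Let $x$ be the chain selected in this round. Let $t$ be the smallest
  level with $c(x_t,O)\leq 2r_t$, and let $o$ be a facility of $O$
  nearest to $x_t$. If there is no such level, let $t=L+1$ and let
  $o\in O$ be arbitrary. Define
  \[
    G=\{(j,s)\in U: s<t,\ c(j,x_s)\leq r_s\},\qquad
    H=\{(j,s)\in U: s<t,\ c(j,o)\leq r_s\}.
  \]
  We make three observations.
  \begin{enumerate}[(i)]
  \item \emph{We have $\lambda(H)\leq\lambda(G)$.} Replace each of
    $x_0,\dots,x_{t-1}$ by $o$. The result is a chain, since it is
    constant if $t=L+1$, and $c(o,x_t)\leq 2r_t$ otherwise. Below level
    $t$ it collects $H$ where $x$ collects $G$, and from level $t$ on
    the two chains agree. The claim follows from the maximality of $x$.

  \item \emph{The set $G$ is contained in $\miss(U,O)$ and is disjoint
    from $U'$.} Let $(j,s)\in G$. As $s<t$, we have $c(x_s,O)>2r_s$ and
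    hence $c(j,O)>r_s$. By~\eqref{eq:drift} we also have
    $c(j,x_0)\leq r_s+4r_s$, so the demand is removed.

  \item \emph{Every demand of $U'$ served by $o$ belongs to $H$.} If $o$
    serves a demand $(j,s)$ with $s\geq t$, then $t\leq L$, and
    by~\eqref{eq:drift}
    \[
      c(j,x_0)\leq c(j,o)+c(o,x_t)+c(x_t,x_0)\leq r_s+2r_t+4r_t\leq 7r_s .
    \]
    So such a demand is not in $U'$.
  \end{enumerate}
  Consider a demand in $\miss(U',O\setminus\{o\})$. If $o$ serves it,
  then it lies in $H$ by~(iii). Otherwise it lies in
  $\miss(U,O)\setminus G$ by~(ii). Using $G\subseteq\miss(U,O)$ and~(i),
  we conclude that
  \[
    \lambda(\miss(U',O\setminus\{o\}))
    \leq\lambda(\miss(U,O))-\lambda(G)+\lambda(H)
    \leq\lambda(\miss(U,O)).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
  At the start $U=\calD$, and $\lambda(\miss(U,O))$ is the right-hand
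  side of~\eqref{eq:greedy}. In each round, discard from $O$ the
  facility given by Lemma~\ref{lem:exchange}, so that this quantity never
  increases. After $k$ rounds $O$ is empty and the quantity equals
  $\lambda(U)$. This is at least the left-hand side
  of~\eqref{eq:greedy}, because a demand $(j,s)$ with $c(j,A)>7r_s$ is
  never removed.
\end{proof}

\section{Handling the General Case}\label{sec:general}

To pass from~\eqref{eq:greedy} to~\eqref{eq:layers} we replace $W$ by
its tangents. Fix a rational $\delta\in(0,1]$. The choice $\delta=1$
already gives the theorem of~\cite{BSS}. Put $w_0=w_1$, and for
$a,b\in\{0,\dots,n\}$ let
\[
  T_a(b)=W(a)+w_a\,(b-a).
\]

\begin{observation}\label{obs:tangent}
  We always have $W(b)\leq T_a(b)$. If $a\leq b\leq(1+\delta)a$, then
  $T_a(b)\leq(1+\delta)W(b)$.
\end{observation}

\begin{proof}
  If $b\geq a$, then $W(b)-W(a)$ is a sum of $b-a$ weights, each at most
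  $w_a$. If $b<a$, then $W(a)-W(b)$ is a sum of $a-b$ weights, each at
  least $w_a$. This gives the first claim. The second follows from
  $w_a(b-a)\leq\delta a w_a\leq\delta W(a)$ and $W(a)\leq W(b)$.
\end{proof}

We now describe the guessing part. Let
\[
  L=\lceil\log_2(n/\delta)\rceil
  \qquad\text{and}\qquad
  P=\{0\}\cup\bigl\{\lceil(1+\delta)^p\rceil:
      p=0,\dots,\lfloor\log_{1+\delta}n\rfloor\bigr\}
  \subseteq\{0,\dots,n\}.
\]
For $b\in\{0,\dots,n\}$, the largest $a\in P$ with $a\leq b$ satisfies
$b\leq(1+\delta)a$. This is clear for $b=0$, and for $b\geq 1$ it follows
by considering $p=\lfloor\log_{1+\delta}b\rfloor$.

A \emph{guess} consists of a distance $\Delta$ between some client and
some facility, together with a sequence $a_0\geq\dots\geq a_{L-1}$ of
elements of $P$. For every guess we run Algorithm~\ref{alg:greedy} with
\[
  r_s=2^{s-L}\Delta\quad(s\leq L),\qquad
  \lambda_s=r_s\,w_{a_s}\quad(s<L),\qquad
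  \lambda_L=1+n\sum_{s<L}\lambda_s ,
\]
and we return the cheapest solution found.

\begin{lemma}\label{lem:ratio}
  For some guess, the output $A$ of Algorithm~\ref{alg:greedy} satisfies
  $\cost(A)\leq(14+21\delta)\,\OPT$, where $\OPT$ is the optimal cost.
\end{lemma}

\begin{proof}
  Let $O$ be an optimal solution. Take $\Delta=c^\to_1(O)$, and let $a_s$
  be the largest element of $P$ that is at most $N_O(r_s)$. This
  sequence is non-increasing, and $a_s\leq N_O(r_s)\leq(1+\delta)a_s$.

  Since $r_L=\Delta$, we have $N_O(r_L)=0$. The right-hand side
  of~\eqref{eq:greedy} is therefore smaller than $\lambda_L$, which
  forces $N_A(7r_L)=0$. Thus level $L$ drops out of~\eqref{eq:greedy}.
  Adding $\sum_{s<L}r_s(W(a_s)-a_sw_{a_s})$ to both sides
  of~\eqref{eq:greedy} gives the middle inequality below, and
  Observation~\ref{obs:tangent} gives the other two:
  \begin{equation}\label{eq:tangents}
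    \begin{aligned}
      \sum_{s<L}r_sW(N_A(7r_s))
      &\leq\sum_{s<L}r_sT_{a_s}(N_A(7r_s))\\
      &\leq\sum_{s<L}r_sT_{a_s}(N_O(r_s))
      \leq(1+\delta)\sum_{s<L}r_sW(N_O(r_s)).
    \end{aligned}
  \end{equation}
  It remains to compare the outer sums with the
  integral~\eqref{eq:layers}, whose integrand is non-increasing. For $O$
  we integrate only over the disjoint intervals $[r_s/2,r_s)$ and get
  \begin{equation}\label{eq:lower}
    \sum_{s<L}r_sW(N_O(r_s))\leq 2\,\OPT .
  \end{equation}
  For $A$ we use $N_A(7r_L)=0$ and split $[0,r_L)$ into $[0,r_0)$ and the
  intervals $[r_s,2r_s)$, which gives
  \begin{equation}\label{eq:upper}
    \cost(A)=7\int_0^{r_L}W(N_A(7r))\,dr
    \leq 7r_0W(n)+7\sum_{s<L}r_sW(N_A(7r_s)).
  \end{equation}
  Finally, $r_0\leq\delta\Delta/n$ and $W(n)\leq nw_1$, so
  $r_0W(n)\leq\delta w_1\Delta\leq\delta\,\OPT$. Together with
  \eqref{eq:tangents}, \eqref{eq:lower}, and~\eqref{eq:upper} this yields
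  $\cost(A)\leq 7\delta\,\OPT+14(1+\delta)\,\OPT$.
\end{proof}

\paragraph{Achieving polynomial time.}
A guessed sequence is monotone, has logarithmic length, and takes its
values in a set of logarithmic size. There are only polynomially many
such sequences, and we count them in Appendix~\ref{app:general}.

\begin{lemma}\label{lem:count}
  There are at most $8mn^{2+1/\delta}/\delta$ guesses.
\end{lemma}

\begin{theorem}\label{thm:main}
  \okm has a deterministic $35$-approximation algorithm with running time
  $\Oh(km^2n^3(n+m)\log n)$. For every $\epsilon\in(0,1]$ it has a
  deterministic $(14+\epsilon)$-approximation algorithm with running time
  $(nm)^{\Oh(1/\epsilon)}$.
\end{theorem}

\begin{proof}
  Apply Lemmas~\ref{lem:time}, \ref{lem:ratio}, and~\ref{lem:count} with
  $\delta=1$ and with $\delta=1/\lceil 21/\epsilon\rceil$, respectively.
  Evaluating the cost of a solution takes time $\Oh(nk+n\log n)$, which
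  is within the bound of Lemma~\ref{lem:time}.
\end{proof}

The first statement implies the $(38+\epsilon)$-approximation
of~\cite{BSS} for all $\epsilon>0$ at once. The second, with
$\epsilon=1$, extends their $15$-approximation from weights in $\{0,1\}$
to all non-increasing weights.

\section{Concluding Remarks and Open Questions}

We have shown that, after guessing, $k$ longest-path computations give a
constant-factor approximation for \okm. The constant $14$ is the product
of the stretch $7$ and the ratio $2$ between consecutive radii, and we
have not tried to optimize it. Can an equally short argument reach the
ratio $5+\epsilon$ of~\cite{CS19}? We also do not know whether greedy
chains can handle arbitrary monotone symmetric norms, where several
weight vectors have to be controlled simultaneously.

\appendix

\section{Missing Proof for Section~\ref{sec:framework}}
\label{app:framework}

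\begin{proof}[Proof of Lemma~\ref{lem:time}]
  Fix a round, and let $v_s(i)$ be the total penalty of the level-$s$
  demands in $U$ that facility $i$ serves. We have to maximize
  $\sum_s v_s(x_s)$ over all chains. Put $V_0=v_0$ and
  \[
    V_s(i)=v_s(i)+\max\{V_{s-1}(i'): i'\in\calF,\ c(i',i)\leq 2r_s\}
    \qquad\text{for } s=1,\dots,L .
  \]
  The choice $i'=i$ is always allowed. By induction, $V_s(i)$ is the best
  value of an initial segment $(x_0,\dots,x_s)$ of a chain with $x_s=i$.
  So we find a best chain by tracing back from a maximizer of $V_L$. In
  each of the $k$ rounds, the values $v_s(i)$ take time $\Oh(Lmn)$, the
  values $V_s(i)$ take time $\Oh(Lm^2)$, and updating $U$ takes time
  $\Oh(Ln)$.
\end{proof}

\section{Missing Proof for Section~\ref{sec:general}}\label{app:general}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
  There are at most $mn$ choices for $\Delta$. A non-increasing sequence
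  is determined by the multiset of its entries, so the number of
  sequences is $\binom{L+|P|-1}{L}\leq 2^L\,2^{|P|}$. We have
  $2^L\leq 2n/\delta$. Since $\log_2(1+\delta)\geq\delta$ for
  $\delta\in(0,1]$, we also have $|P|\leq 2+(\log_2 n)/\delta$, that is,
  $2^{|P|}\leq 4n^{1/\delta}$.
\end{proof}

\end{document}
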